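\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\paragraph}[1]{\par\medskip\noindent\textbf{#1.}\ }

\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\pt{\mathrm{pt}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
\newcommand\cT{\mathcal{T}}
\newcommand\bC{\mathbb{C}}
\newcommand\bP{\mathbb{P}}
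\newcommand\bQ{\mathbb{Q}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\sEnd{\mathcal{E}\!\mathit{nd}\,}
\newcommand\sHom{\mathcal{H}\!\mathit{om}}
\newcommand\Knum{\mathrm{K}_{\mathrm{num}}}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\ch{ch}
\DeclareMathOperator\td{td}

\title[Non-uniqueness and duality for decompositions]{Non-uniqueness and duality for decompositions of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The derived category of the moduli space of stable rank 2 bundles with fixed odd determinant on a curve decomposes into indecomposable pieces, given by symmetric powers of the curve. We show that these pieces are not determined by the category. For a general curve of even genus at least 4 there is a second decomposition in which the curve does not appear, even after refinement, so the Jordan--H\"older property fails.

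We also treat the two refinements proposed by Belmans--Galkin--Mukhopadhyay. We disprove their Ringel--Samokhin conjecture, using a parity obstruction in topological K-theory. Their Lefschetz conjecture, and a covariant replacement for the Ringel--Samokhin conjecture, are deduced from Tevelev's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $C$ be a smooth projective complex curve of genus $g\geq 2$, and let $M=\mathrm{M}_C(2,\cL)$ be the moduli space of stable rank 2 bundles whose determinant is a fixed line bundle $\cL$ of odd degree. This is a Fano manifold with $\Pic M=\bZ\cdot\cO(1)$ and $\omega_M\cong\cO(-2)$. Belmans--Galkin--Mukhopadhyay \cite{BGM}, and independently Narasimhan, conjectured that $\Db(M)$ has a semiorthogonal decomposition with two copies of $\Db(\Sym^kC)$ for each $k\leq g-2$ and one copy of $\Db(\Sym^{g-1}C)$. This \emph{BGMN decomposition} now exists by work of Tevelev--Torres, Xu--Yau and Tevelev \cite{TT,XY,Tevelev}, and its components are indecomposable \cite{Lin}.

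In this article we ask how canonical and how symmetric it is. There are three answers:
\begin{itemize}
\item Theorem~\ref{thm:JH} shows that its components are \emph{not unique}.
\item Theorem~\ref{thm:RS} shows that it cannot be made \emph{self-dual} in the way conjectured in \cite{BGM}.
\item Theorem~\ref{thm:twist} describes the symmetries it does have, under \emph{twisting} by $\cO(1)$.
\end{itemize}

\paragraph{The Jordan--H\"older property}
A triangulated category has the \emph{Jordan--H\"older property} if any two semiorthogonal decompositions have refinements with the same components, up to order and equivalence. The motive of $M$, its quantum cohomology and the critical values of graph potentials all point to one list of components \cite{BGM}. Nevertheless the derived category admits another one.

\begin{alphatheorem}\label{thm:JH}
Let $C$ be a general curve of even genus $g\geq 4$. There are a category $\cB$ and a semiorthogonal decomposition of $\Db(M)$ whose components are one copy of $\Db(\Sym^{g-1}C)$ and two copies of each of
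\[
\Db(\pt),\quad \cB,\quad \Db(\Sym^2C),\quad\ldots,\quad\Db(\Sym^{g-2}C).
\]
The numerical Grothendieck group of $\cB$ has rank $2$, and the Serre functor acts on it with trace
\[
2-\bigl(4^{g-1}(g-1)-2\bigr)^2 .
\]
No refinement of this decomposition has a component equivalent to $\Db(C)$. In particular the Jordan--H\"older property fails for $\Db(M)$.
\end{alphatheorem}

The value of the trace shows that $\cB$ is not the derived category of any smooth projective variety. It arises as the orthogonal to a new exceptional object on $M$.

\paragraph{Ringel--Samokhin-type decompositions}
By \cite{BO01}, every exact $\bC$-linear anti-equivalence of $\Db(M)$ has the form
\begin{equation}\label{eq:sigma}
\sigma=f^*\,\mathbf{R}\sHom(-,\cO(m))[i],\qquad f\in\operatorname{Aut}M,\quad m,i\in\bZ.
\end{equation}
We call $m$ the \emph{twist} of $\sigma$. A decomposition is of Ringel--Samokhin type if such a $\sigma$ takes it to its dual decomposition. It is conjectured in \cite[\S2.3]{BGM} that for every $g$ there is a decomposition of this type, with $m=1$, whose components are in the order
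\begin{equation}\label{eq:order}
\Db(\pt),\Db(C),\ldots,\Db(\Sym^{g-1}C),\ldots,\Db(C),\Db(\pt).
\end{equation}

\begin{alphatheorem}\label{thm:RS}
Let $C$ be any curve of genus $g\geq2$, and let $\sigma$ have twist $m\not\equiv g\bmod 2$. Let $\cA\subset\Db(M)$ be an admissible subcategory with $\sigma(\cA)=\cA$. If $\cA$ has a semiorthogonal decomposition into categories $\Db(\Sym^jC)$ with $j\leq g-2$, then $j=g-2$ occurs an even number of times.

In particular, no decomposition \eqref{eq:order} is of Ringel--Samokhin type for $\sigma$.
\end{alphatheorem}

Thus the conjecture fails in every even genus. If one replaces $m=1$ by an even twist, as is needed to make it true in genus 2, then it fails in every odd genus.

\paragraph{Symmetries under twisting}
The other refinement in \cite{BGM} asks for a minimal Lefschetz decomposition. It holds, as does the Ringel--Samokhin conjecture once the anti-equivalence is replaced by an autoequivalence. Both facts are formal consequences of \cite{Tevelev,Lin}, and we include them to complete the picture.

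\begin{alphatheorem}\label{thm:twist}
Let $C$ be any curve of genus $g\geq 2$.
\begin{enumerate}
\item There is a minimal Lefschetz decomposition of $\Db(M)$ of length $2$ with respect to $\cO(1)$, whose starting block has components $\Db(\Sym^kC)$ for $k=0,\ldots,g-1$.
\item There is a decomposition \eqref{eq:order} whose dual decomposition is its twist by $\cO(1)$.
\end{enumerate}
\end{alphatheorem}

\paragraph{What is not proved}
The main open problem suggested by \cite{BGM} is the analogue of the BGMN decomposition in higher rank, and we do not settle it. We also leave open Theorem~\ref{thm:JH} in odd genus, and the existence of Ringel--Samokhin-type decompositions with $m\equiv g\bmod 2$ for $g\geq3$.

\section{Semiorthogonal decompositions}

In $\langle\cA_0,\ldots,\cA_n\rangle$ there are no morphisms from right to left. We write $\cA^\perp$ for the objects $Y$ with $\RHom(\cA,Y)=0$, and ${}^\perp\cA$ for the other orthogonal. We may assume $\deg\cL=2g-1$. Let $\cE$ be the universal bundle on $C\times M$, normalised by $\det\cE\cong\cL\boxtimes\cO(1)$. Write $\cE_p$ for its restriction to $\{p\}\times M$, and $\Phi\colon\Db(C)\to\Db(M)$ for the Fourier--Mukai functor with kernel $\cE$.

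For $j\leq g-1$ the tensor bundle $\cE^{\boxtimes j}$ on $\Sym^jC\times M$ defines a fully faithful functor \cite{TT}. Denote its image by $\mathcal{S}_j$, so that $\mathcal{S}_0=\langle\cO\rangle$ and $\mathcal{S}_1=\Phi(\Db(C))$.

\begin{theorem}[{Tevelev \cite[Theorem~1.1]{Tevelev}}]\label{thm:tevelev}
There is a semiorthogonal decomposition $\Db(M)=\langle\cP,\cP(1),\cR\rangle$, where $\cR=\mathcal{S}_{g-1}(2-g)$ and
\[
\cP=\Bigl\langle\bigl\langle\mathcal{S}_{g-2-2k}(1-g+k)\bigr\rangle_{0\leq 2k\leq g-2},\ \bigl\langle\mathcal{S}_{g-3-2k}(2-g+k)\bigr\rangle_{0\leq 2k\leq g-3}\Bigr\rangle ,
\]
each of the two groups being ordered by decreasing $k$.
\end{theorem}

We have regrouped the four mega-blocks of loc.~cit. The third is the twist of the first, and the fourth consists of the twist of the second followed by $\cR$. Note that $\cP$ has one component $\Db(\Sym^jC)$ for every $j\leq g-2$. We will also use that $\Db(\Sym^jC)$ is indecomposable for $j\leq g-1$ \cite[Theorem~1.4]{Lin}.

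\paragraph{State of the art}
The Jordan--H\"older property is known to fail for the classical Godeaux surface \cite{BBS}, and for varieties whose derived category contains that of Bondal's quiver \cite{KuzJH}. The closest precedent for Theorem~\ref{thm:JH} is the work of Alexeev--Kuznetsov \cite{AK}. They glue an exceptional object to $\Db(C)$ along $\cO_C$, and obtain further exceptional objects from linear series with Brill--Noether number zero. We take from them the idea that isolated Brill--Noether data give exceptional objects in such a gluing. On $M$ the gluing bundle has rank $2^g$ and is prescribed by the geometry. Our task is to determine it and to prove the required transversality for this particular bundle.

\paragraph{Outlook}
Partial decompositions in higher rank were constructed by Xu \cite{Xu}. Theorem~\ref{thm:JH} shows a limitation of additive evidence for completing them. We will find $\cB$ and $\Db(C)$ as the orthogonals to two exceptional objects in the same category, so they have the same class in the Grothendieck ring of dg categories. Already in rank 2, such classes do not determine components.

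\section{The Jordan--H\"older property}

In this section we prove Theorem~\ref{thm:JH}. We work in the subcategory
\[
\cT:=\langle\cO,\Phi(\Db(C))\rangle .
\]
For even $g\geq4$, both $\mathcal{S}_0(-g/2)$ and $\mathcal{S}_1(-g/2)$ are components of $\cP$, in this order. Mutating the components between them to the right, we get the following.

\begin{lemma}\label{lem:T}
For even $g\geq4$, the category $\cP$ has a semiorthogonal decomposition whose components are $\cT(-g/2)$ and one copy of $\Db(\Sym^jC)$ for each $2\leq j\leq g-2$.\qed
\end{lemma}

\subsection{The gluing bundle}

The cohomology $\HH^\bullet(M,\cE_p)$ lies in degree $0$ and has dimension $2^g$. Indeed, the Hecke correspondence identifies it with the space of level one theta functions on the moduli space of bundles with trivial determinant \cite{Beauville,BS}. Hence $W:=\mathbf{R}\mathrm{pr}_{C*}\cE$ is a vector bundle of rank $2^g$. With $V:=W^\vee$ we have, functorially in $G\in\Db(C)$,
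\begin{equation}\label{eq:gluing}
\RHom(\cO,\Phi(G))=\RHom(V,G).
\end{equation}
Let $J[2]$ be the group of $2$-torsion line bundles on $C$, with its Weil pairing. We call a subgroup $A\cong(\bZ/2)^2$ a \emph{symplectic plane} if the pairing is non-trivial on it. In that case $J[2]=A\oplus A^\perp$.

\begin{construction}\label{con:Q}
Let $\Gamma\subset\mathrm{PGL}_2$ be the Klein four-group generated by the anticommuting matrices $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Identifying its character group with a symplectic plane $A$ gives a surjection $\pi_1(C)\to\Gamma$, and so a flat $\bP^1$-bundle. Write it as $\bP(Q)$ for a rank 2 bundle $Q=Q_A$. Then
\[
\sEnd Q=\bigoplus\nolimits_{\eta\in A}\eta ,
\]
and distinct non-trivial summands anticommute.

Let $x_1,x_2\in\HH^1(C,\bZ/2)$ be a basis of $A$. The associated $\mathrm{SO}(3)$-bundle has total Stiefel--Whitney class $(1+x_1)(1+x_2)(1+x_1+x_2)$, so $w_2=x_1x_2\neq0$. Thus $Q$ has odd degree. It is stable, because its projective monodromy is unitary and irreducible. After twisting by a line bundle it defines a point of $M$.
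\end{construction}

\begin{proposition}\label{prop:V}
For every symplectic plane $A$ there is a vector bundle $V'$ of rank $2^{g-1}$ such that
\[
V\cong Q_A\otimes V',\qquad \sEnd V'\cong\bigoplus\nolimits_{\eta\in A^\perp}\eta .
\]
\end{proposition}

\begin{proof}
This comes from the usual Heisenberg action on theta functions. For $\eta\in J[2]$ let $t_\eta$ be the automorphism $E\mapsto E\otimes\eta$ of $M$. The bundles $(\mathrm{id}\times t_\eta)^*\cE$ and $\cE\otimes\eta$ differ by a line bundle on $M$. Comparing determinants shows that its square is trivial, so it is trivial. We get isomorphisms
\[
u_\eta\colon(\mathrm{id}\times t_\eta)^*\cE\to\cE\otimes\eta ,
\]
unique up to scalars because $\cE$ is simple. Hence $u_\eta$ and $u_{\eta'}$ compose to a multiple of $u_{\eta\otimes\eta'}$. The two orders of composition differ by a scalar $e(\eta,\eta')$, which is multiplicative in each variable.

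Suppose that $\eta,\eta'$ span a symplectic plane. Then the corresponding bundle $Q$ is a fixed point of $t_\eta$ and $t_{\eta'}$. Over this point $u_\eta$ and $u_{\eta'}$ restrict to the isomorphisms $Q\cong Q\otimes\eta$ and $Q\cong Q\otimes\eta'$, which anticommute. So $e(\eta,\eta')=-1$. For fixed $\eta\neq\cO_C$ such $\eta'$ generate $J[2]$, and therefore $e$ is the Weil pairing.

Pushing $u_\eta$ forward to $C$ and dualising gives a map $\eta\to\sEnd V$ whose image is spanned by an invertible operator in every fibre. These $4^g$ operators are eigenvectors for the conjugation action of $J[2]$, with pairwise distinct characters $e(-,\eta)$. So they form a basis of $\End(V_p)$ at every $p$, and $\sEnd V=\bigoplus_{\eta\in J[2]}\eta$.

The subalgebra $\bigoplus_{\eta\in A}\eta$ is generated by two anticommuting summands $\eta_1,\eta_2$, with multiplication given by trivialisations of $\eta_i^{\otimes2}$. These are unique up to constants, so the subalgebra is isomorphic to $\sEnd Q_A$. By Morita theory $V\cong Q_A\otimes V'$, and $\sEnd V'$ is the centraliser of $\sEnd Q_A$. This centraliser is $\bigoplus_{\eta\in A^\perp}\eta$.
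\end{proof}

\subsection{A new exceptional object}

The geometric input is the following statement on maximal subbundles of $Q_A$. Its proof is deferred to Appendix~\ref{sec:petri}.

\begin{proposition}\label{prop:petri}
Let $C$ be a general curve of even genus $g\geq4$. There are a symplectic plane $A$ and a line subbundle $L\subset Q_A$ such that $N:=\sHom(L,Q_A/L)$ has degree $g-1$ and
\[
\HH^\bullet(C,N\otimes\eta)=0\qquad\text{for all }\eta\in A^\perp .
\]
\end{proposition}

Fix such data, and set $S:=L\otimes V'$ and $F:=(Q_A/L)\otimes V'$. These bundles have rank $r:=2^{g-1}$ and fit into an exact sequence
\[
0\to S\to V\to F\to 0 .
\]
By Proposition~\ref{prop:V} we have $\sHom(S,F)=\bigoplus_{\eta\in A^\perp}N\otimes\eta$. Therefore
\begin{equation}\label{eq:SF}
\RHom(S,F)=0,\qquad \deg F-\deg S=r(g-1).
\end{equation}
By \eqref{eq:gluing} the map $V\to F$ corresponds to a map $\cO\to\Phi(F)$. Let $X\in\cT$ be its cone.

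\begin{lemma}
The object $X$ is exceptional.
\end{lemma}

\begin{proof}
The restriction map $\RHom(\Phi F,\Phi F)\to\RHom(\cO,\Phi F)$ is the natural map $\RHom(F,F)\to\RHom(V,F)$, which is an isomorphism by \eqref{eq:SF}. So $\RHom(X,\Phi F)=0$. Since also $\RHom(\Phi F,\cO)=0$, we obtain
\[
\RHom(X,X)=\RHom(X,\cO[1])=\RHom(\cO[1],\cO[1])=\bC.\qedhere
\]
\end{proof}

\subsection{Proof of non-uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:JH}]
Define $\cB$ by $\cT=\langle\cB,X\rangle$. Substituting this into Lemma~\ref{lem:T}, and the result into both $\cP$ and $\cP(1)$ in Theorem~\ref{thm:tevelev}, gives the required decomposition.

We compute the Euler form of $\cB$. The group $\Knum(\cT)$ consists of the classes $y=[\Phi G]-w[\cO]$ with $G\in\Knum(C)$ and $w\in\bZ$. By \eqref{eq:gluing},
\[
\chi(X,y)=\chi(F,G)-\chi(V,G)+w=w-\chi(S,G).
\]
Hence $G\mapsto y_G:=[\Phi G]-\chi(S,G)[\cO]$ is an isomorphism from $\Knum(C)\cong\bZ^2$ onto $\Knum(\cB)$, and
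\begin{align*}
\chi(y_G,y_{G'})&=\chi(G,G')-\chi(S,G)\chi(V,G')+\chi(S,G)\chi(S,G')\\
&=\chi(G,G')-\chi(S,G)\chi(F,G').
\end{align*}
For a bilinear form on $\bZ^2$, the integer $\delta=\chi(y_1,y_2)-\chi(y_2,y_1)$ does not depend on the basis $y_1,y_2$, up to sign. For $\Db(C)$ the basis $\cO_C,\cO_p$ gives $\delta=2$. For $\cB$ the corresponding basis gives, by \eqref{eq:SF},
\[
\delta=2-r\bigl(\chi(S,\cO_C)-\chi(F,\cO_C)\bigr)=2-r^2(g-1)=2-4^{g-1}(g-1).
\]
The Gram matrices of $\Db(C)$, $\cT$ and $\cB$ have the same determinant, namely $1$. If $B$ is the Gram matrix of $\cB$, the Serre functor acts by $B^{-1}B^{\mathrm{t}}$, whose trace is then $2-\delta^2$.

Suppose that $\Db(C)$ were a semiorthogonal component of $\cB$. Then $\Knum(C)$ would be a direct summand of $\Knum(\cB)$ of full rank, so the two lattices would be isometric. This is impossible because $|\delta|>2$. The remaining components are indecomposable, and they are derived categories of varieties of dimension different from $1$. So no refinement contains $\Db(C)$. On the other hand, $\Db(C)$ is indecomposable and thus occurs in every refinement of the BGMN decomposition.
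\end{proof}

\section{Ringel--Samokhin-type decompositions}

In this section we prove Theorem~\ref{thm:RS}. We attach a unimodular lattice to every $\sigma$-invariant admissible subcategory, and show that a suitable piece of it embeds in an even lattice coming from genus $2$.

\subsection{On the conjecture}

The \emph{dual} of a decomposition $\langle\cA_0,\ldots,\cA_n\rangle$ is the unique decomposition $\langle\cC_0,\ldots,\cC_n\rangle$ such that
\begin{equation}\label{eq:dual}
\langle\cC_0,\ldots,\cC_k\rangle=\langle\cA_{n-k},\ldots,\cA_n\rangle\qquad\text{for all }k.
\end{equation}

\begin{definition}
A decomposition is of \emph{Ringel--Samokhin type} for an anti-equivalence $\sigma$ if $\cC_k=\sigma(\cA_{n-k})$ for all $k$.
\end{definition}

By \eqref{eq:dual}, $\sigma$ then preserves every final segment $\langle\cA_{n-k},\ldots,\cA_n\rangle$. For \eqref{eq:order}, the final segment of length $g-1$ contains $\Db(\Sym^jC)$ exactly once for each $j\leq g-2$. So the first assertion of Theorem~\ref{thm:RS} implies the second. With the opposite convention for duals one uses initial segments instead.

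\begin{remark}
The definition printed in \cite{BGM} applies $\sigma$ once more. Read literally, this would make the components mutually orthogonal, which is impossible on a connected variety. We follow the meaning used in their analysis of decompositions of length 3. That analysis treats $g=2$ with the twist $m=2$, in agreement with Theorem~\ref{thm:RS}.
\end{remark}

\subsection{Cohomology and monodromy}

We recall what we need about $\HH^\bullet(M)$. It is torsion-free \cite{AB}. Let $\omega\in\HH^2(C,\bZ)$ be the point class, and write
\[
c_2(\sEnd\cE)=2\alpha\omega-\beta+4\psi,\qquad\psi\in\HH^1(C)\otimes\HH^3(M),
\]
where $\alpha=c_1(\cO(1))$. For $c\in H:=\HH_1(C,\bZ)$ let $\psi_c\in\HH^3(M,\bZ)$ be the slant product. For a symplectic basis $a_i,b_i$ of $H$ put $\gamma=2\sum_i\psi_{a_i}\psi_{b_i}$.

The classes $\alpha,\beta,\psi_c$ generate $\HH^\bullet(M,\bQ)$, and $\Sp(H_\bQ)$ acts by ring automorphisms fixing $\alpha$ and $\beta$. By \cite{KN}, as a representation,
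\begin{equation}\label{eq:KN}
\HH^\bullet(M,\bQ)\cong\bigoplus_{j=0}^{g-1}\bigl(\Lambda^j_0H_\bQ\bigr)^{\oplus\binom{g-j+2}{3}},
\end{equation}
where $\Lambda_0^j$ is the primitive part of the exterior power. Put $h(s)=2\cosh\sqrt s$, so that $h'(s)=\sinh\sqrt s/\sqrt s$. From \cite{Thaddeus} we use that
\begin{equation}\label{eq:todd}
p_1(M)=2(g-1)\beta,\qquad\td(M)=e^{\alpha}\,h'(\beta/4)^{2-2g},
\end{equation}
and the handle formula. Writing $M_g$ for the moduli space in genus $g$, it says that
\begin{equation}\label{eq:handle}
\int_{M_g}\psi_{a_i}\psi_{b_i}\,P=\pm\int_{M_{g-1}}P
\end{equation}
for every polynomial $P$ in $\alpha$, $\beta$ and the classes $\psi_{a_j},\psi_{b_j}$ with $j\neq i$. The sign depends only on conventions.

Let $K=\mathrm{K}^0_{\mathrm{top}}(M)\oplus\mathrm{K}^1_{\mathrm{top}}(M)$. The Chern character identifies it with a lattice in $\HH^\bullet(M,\bQ)$. For a decomposition $\Db(M)=\langle\cA^\perp,\cA\rangle$, the Fourier--Mukai kernels of the two projections act on $K$ by complementary idempotents. This gives $K=K(\cA^\perp)\oplus K(\cA)$.

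\begin{lemma}\label{lem:monodromy}
For every admissible $\cA\subset\Db(M)$, the subspace $K(\cA)_\bQ$ is stable under $\Sp(H_\bQ)$ and under $\operatorname{Aut}M$.
\end{lemma}

\begin{proof}
Twisting by a line bundle, we may take $\cL=\cO_C((2g-1)p)$. Then $M$ is a fibre of a smooth projective family over the moduli space of pointed curves with level $3$ structure. By \cite[Theorem~B]{BOR} the decomposition $\langle\cA^\perp,\cA\rangle$ extends over a connected \'etale neighbourhood $U$ of the base point. By \cite{KuzBC} so do the projection kernels. Their Chern characters are thus invariant under $\pi_1(U)$. This group acts on $\HH^\bullet(M,\bQ)$ through a subgroup of finite index in $\Sp(H)$, which is Zariski dense. The first claim follows.

An automorphism $f$ fixes $\alpha$, and it fixes $\beta$ by \eqref{eq:todd}. It preserves the form $\int xy\,\alpha^{3g-6}$ on $\HH^3(M,\bQ)\cong H_\bQ$. This form is $\Sp(H_\bQ)$-invariant and non-degenerate by hard Lefschetz, so it is a non-zero multiple of the intersection form. Hence $f^*$ agrees with an element of $\Sp(H_\bQ)$ on the generators of the cohomology ring, and therefore everywhere.
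\end{proof}

For the twist $m$ of $\sigma$, define a graded-symmetric form on $K$ by
\[
b(x,y)=\int_M\ch(x)\ch(y)\,e^{-m\alpha}\td(M).
\]
It is $\Sp(H_\bQ)$-invariant. It is integral and unimodular by Poincar\'e duality in K-theory.

\begin{lemma}\label{lem:unimodular}
If $\cA$ is admissible and $\sigma(\cA)=\cA$, then $b$ is unimodular on $K(\cA)$.
\end{lemma}

\begin{proof}
For $Y\in\cA$ and $Y'\in\cA^\perp$ we have $\RHom(\sigma Y,Y')=0$. With $f$ as in \eqref{eq:sigma}, this says that $\mathbf{R}\Gamma(f^*Y\otimes Y'(-m))=0$. Let $P$ and $P'$ be the kernels of the projections to $\cA$ and $\cA^\perp$, with the source as first factor. Then all derived fibres of
\[
\mathbf{R}\mathrm{pr}_{12*}\bigl(\mathrm{pr}_{13}^*(\mathrm{id}\times f)^*P\otimes\mathrm{pr}_{23}^*P'\otimes\mathrm{pr}_3^*\cO(-m)\bigr)\in\Db(M\times M)
\]
vanish, so this complex is zero. By Grothendieck--Riemann--Roch, $f^*K(\cA)$ is $b$-orthogonal to $K(\cA^\perp)$. By Lemma~\ref{lem:monodromy} the same holds for $K(\cA)$. So $K(\cA)$ is an orthogonal summand of a unimodular lattice.
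\end{proof}

\subsection{Reduction to genus two}

Put $k=g-2$. Write $H=H_1\oplus\cdots\oplus H_k\oplus H'$, where $H_i=\bZ a_i\oplus\bZ b_i$ and $H'$ is spanned by the last two handles. Let $\varepsilon_i$ (resp.~$\varepsilon'$) be the element of $\Sp(H)$ that is $-1$ on $H_i$ (resp.~$H'$) and $+1$ on the other summands. These commuting involutions split $\HH^\bullet(M,\bQ)$ into $b$-orthogonal joint eigenspaces. Let $\Lambda_\bQ$ be the eigenspace on which all $\varepsilon_i$ act by $-1$ and $\varepsilon'$ acts by $+1$.

In $\Lambda^jH_\bQ$ with $j\leq g-1$ this eigenspace vanishes unless $j=k$. For $j=k$ it is spanned by
\[
T:=H_1\otimes\cdots\otimes H_k ,
\]
which consists of primitive classes. So $\dim\Lambda_\bQ=4\cdot2^k$ by \eqref{eq:KN}. We give $T$ the tensor product of the intersection forms, which is unimodular.

The variety $M_2$ is an intersection of two quadrics in $\bP^5$. Let $K_2=\mathrm{K}^0_{\mathrm{top}}(M_2)$, with the unimodular symmetric form
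\[
b_2(x,y)=\chi\bigl(M_2,\,x\otimes y\otimes\cO(k-m)\bigr).
\]

\begin{proposition}\label{prop:reduction}
The lattice $\Lambda=K\cap\Lambda_\bQ$ is isometric, up to a global sign, to $T\otimes K_2$. The isometry is equivariant for $\prod_i\SL(H_i)$, acting trivially on $K_2$.
\end{proposition}

\begin{proof}
By the Bondal--Orlov decomposition of $\Db(M_2)$ \cite{BO95}, a basis of $K_2$ is given by
\[
\cO,\qquad\cO(1),\qquad\cE_p=\Phi(\cO_p),\qquad\Phi(\cO_C).
\]
These classes make sense in every genus, so they define a linear map $x\mapsto\tilde x$ from $K_2$ to $K$. We have
\[
\ch(\cE)=e^{\alpha/2}\bigl(1+(g-\tfrac12)\omega\bigr)\,h\bigl(\beta/4-\alpha\omega/2-\psi\bigr).
\]
Moreover $\psi^2=\pm\gamma\omega$ and $(1+(g-\frac12)\omega)\td(C)=1+\omega/2$. Hence $\ch(\tilde x)$ is a power series in $\alpha,\beta,\gamma$ whose coefficients do not depend on $g$.

Restricting $\cE$ to a loop $c$ in $C$ gives a class $\kappa_c\in\mathrm{K}^1_{\mathrm{top}}(M)$. With a suitable choice of sign,
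\[
\ch(\kappa_c)=e^{\alpha/2}\,h'(\beta/4)\,\psi_c .
\]
Define an equivariant map $\iota\colon T\otimes K_2\to\Lambda$ by
\[
\iota(c_1\otimes\cdots\otimes c_k\otimes x)=\kappa_{c_1}\cdots\kappa_{c_k}\,\tilde x .
\]
For $c_i,c_i'\in H_i$ we have $\psi_{c_i}\psi_{c'_i}=(c_i\cdot c_i')\,\psi_{a_i}\psi_{b_i}$. So by \eqref{eq:todd}, the pairing of $\iota(c\otimes x)$ with $\iota(c'\otimes y)$ is
\[
\pm\prod_{i=1}^k(c_i\cdot c_i')\int_{M_g}\Bigl(\prod_{i=1}^k\psi_{a_i}\psi_{b_i}\Bigr)\ch(\tilde x)\ch(\tilde y)\,e^{(k-m)\alpha}\cdot e^{\alpha}h'(\beta/4)^{-2}.
\]
The first $k$ summands of $\gamma$ do not contribute to this integral, and the last factor is the Todd class in genus $2$. Applying \eqref{eq:handle} $k$ times turns the integral into $\pm b_2(x,y)$.

Thus $\iota$ preserves the forms up to a global sign. Its source is unimodular, so $\iota$ is injective with saturated image. Both sides have rank $4\cdot2^k$, so it is an isomorphism.
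\end{proof}

\begin{lemma}\label{lem:even}
If $m\not\equiv g\bmod 2$, then $b_2$ is even.
\end{lemma}

\begin{proof}
Here $k-m$ is odd. Twisting $K_2$ by a power of $\cO(1)$ changes $k-m$ by any even number, so we may assume $k-m=-1$. The even cohomology of $M_2$ has as integral basis the unit, the hyperplane class, the class of a line $\ell$ and the class of a point. Hence $\cO,\cO(1),\cO_\ell,\cO_{\pt}$ is a basis of $K_2$. The values of $b_2(x,x)$ on it are $\chi(\cO(-1))=0$, $\chi(\cO(1))=6$, and twice $0$ for dimension reasons.
\end{proof}

\subsection{Proof of the parity obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:RS}]
Let $a$ be the number of components $\Db(\Sym^kC)$ of $\cA$, where $k=g-2$ as before.

We first show that $\Lambda_0^kH_\bQ$ occurs exactly $a$ times in the representation $K(\cA)_\bQ$ of Lemma~\ref{lem:monodromy}. Fourier--Mukai functors preserve the grading of cohomology by $p-q$. So $K(\cA)_\bC$ is, as a graded space, the sum of the $\HH^\bullet(\Sym^jC,\bC)$ over the components. Its part of degree $g-1$ vanishes, and its part of degree $k$ has dimension $a\binom gk$.

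On the other hand, $\alpha$ and $\beta$ are Hodge classes and $\HH^3(M)\cong\HH^1(C)(-1)$. So the grading comes from a cocharacter of $\Sp(H_\bC)$. The top degree in $\Lambda_0^jH_\bC$ is $j$, and that part has dimension $\binom gj$. Hence $\Lambda_0^{g-1}$ does not occur in $K(\cA)_\bQ$, and $\Lambda_0^k$ occurs $a$ times. It follows that $K(\cA)\cap\Lambda$ has rank $a\cdot2^k$.

By Proposition~\ref{prop:reduction} the lattice $\Lambda$ is unimodular, so $K=\Lambda\oplus\Lambda^\perp$. The projection to $\Lambda$ is a rational polynomial in the $\varepsilon_i$ and $\varepsilon'$. It therefore preserves $K(\cA)=K\cap K(\cA)_\bQ$. So $K(\cA)\cap\Lambda$ is an orthogonal summand of $K(\cA)$, and it is unimodular by Lemma~\ref{lem:unimodular}.

This lattice is saturated in $T\otimes K_2$ and stable under $\prod_i\SL(H_i)$, which acts absolutely irreducibly on $T_\bQ$. Hence it equals $T\otimes K'$ for a sublattice $K'\subset K_2$ of rank $a$, and $K'$ is unimodular. By Lemma~\ref{lem:even}, $b_2$ induces a non-degenerate alternating form on $K'/2K'$. Therefore $a$ is even.
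\end{proof}

\begin{remark}
The parity condition has a heuristic explanation in Mu\~noz's eigenvalue decomposition, recalled in \cite[\S3.1]{BGM}. The two eigenvalues attached to $\Sym^{g-2}C$ are $\pm8$ for even $g$ and $\pm8\sqrt{-1}$ for odd $g$. One expects a duality of twist $m$ to act on eigenvalues by $u\mapsto(-1)^m\bar u$. This reflection exchanges the two exactly when $m\not\equiv g\bmod2$.
\end{remark}

\section{Symmetries under twisting}

By mutation we can reorder the components of $\cP$. This gives admissible subcategories
\[
0=\cP_{-1}\subset\cP_0\subset\cdots\subset\cP_{g-2}=\cP,\qquad\cP_j/\cP_{j-1}\simeq\Db(\Sym^jC).
\]

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
(1) Put $\cA_1=\cP$ and $\cA_0=\cP(1)^\perp$. By Theorem~\ref{thm:tevelev}, $\cA_1\subset\cA_0$ with quotient $\Db(\Sym^{g-1}C)$. So $\langle\cA_0,\cA_1(1)\rangle$ is a Lefschetz decomposition with the stated components.

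Consider another one, with starting block $\cA_0'\subset\cA_0$. It has length at most $2$, because $\RHom(Y(2),Y)\neq0$ for $Y\neq0$ by Serre duality. Taking orthogonals gives
\[
\cA_1\subset\cA_1'\subset\cA_0'\subset\cA_0 .
\]
Since $\cA_0/\cA_1$ is indecomposable, $\cA_0'$ is $\cA_0$ or $\cA_1$. In the second case $\cA_1'=\cA_1$, and then $\cA_0'=\cA_1(1)^\perp=\cA_0\neq\cA_1$, a contradiction. This proves minimality.

(2) Put $n=2g-2$. Define initial segments $\mathcal{I}_{-1}\subset\cdots\subset\mathcal{I}_n$ by
\[
\mathcal{I}_j=\cP_j,\qquad\mathcal{I}_{n-1-j}=\cP_j(1)^\perp,\qquad-1\leq j\leq g-2 .
\]
The successive quotients are those in \eqref{eq:order}. By \eqref{eq:dual} we must show that $\mathcal{I}_l(1)={}^\perp\mathcal{I}_{n-1-l}$ for all $l$. For $l\leq g-2$ this holds by definition. For $l=n-1-j$ with $j\leq g-2$ it reads $\cP_j(2)^\perp={}^\perp\cP_j$, which is Serre duality.
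\end{proof}

\appendix

\section{Vanishing for maximal subbundles}\label{sec:petri}

We now prove Proposition~\ref{prop:petri}. A given curve carries only finitely many bundles $\bP(Q_A)$, so all the genericity has to come from varying the curve.

\paragraph{Setup}
A line subbundle $L\subset Q_A$ is a section of $\bP(Q_A)$, with normal bundle $N$. By Nagata's theorem \cite{Nagata} there is a section with $\deg N\leq g$. Since $\deg N\equiv\deg Q_A$ is odd and $g$ is even, in fact $\deg N\leq g-1$.

Apply this to the geometric generic curve of genus $g$ and spread out. We obtain a smooth irreducible variety $B$, \'etale over $\mathcal{M}_g$, with a family of curves on which $J[2]$ is trivialised, a symplectic plane $A$, and a family of sections with $\deg N\leq g-1$. We will shrink $B$ freely.

Let $C_\Gamma\to C$ be the \'etale $\Gamma$-cover from Construction~\ref{con:Q}. A section is the same as a $\Gamma$-equivariant map $\varphi\colon C_\Gamma\to\bP^1$, and $N$ is the descent of $\varphi^*T_{\bP^1}$. The map $\varphi$ is not constant, because $\Gamma$ has no fixed point on $\bP^1$.

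\paragraph{The untwisted case}
The first lemma is a special case of a theorem of Heu on isomonodromic deformations \cite{Heu}.

\begin{lemma}\label{lem:untwisted}
At every point of $B$ we have $\deg N=g-1$ and $\HH^\bullet(C,N)=0$.
\end{lemma}

\begin{proof}
The differential of $\varphi$ descends to an exact sequence $0\to T_C\to N\to\tau\to0$, where $\tau$ is a torsion sheaf. A tangent vector to $B$ gives an equivariant first order deformation of $(C_\Gamma,\varphi)$, and so a section of $\tau$. Its coboundary in $\HH^1(C,T_C)$ is the Kodaira--Spencer class, up to sign. As $B$ is \'etale over $\mathcal{M}_g$, the coboundary map is surjective. So $\HH^1(C,N)$ injects into $\HH^1(C,\tau)=0$. Riemann--Roch and $\deg N\leq g-1$ give the rest.
\end{proof}

\paragraph{The twisted case}
Fix a non-trivial $\eta\in A^\perp$, and suppose for a contradiction that $\HH^0(C,N\otimes\eta)\neq0$ at the general point of $B$. After shrinking $B$ we can choose a family of non-zero sections $s$.

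Since $\eta\notin A$, the plane $A$ and $\eta$ together define a connected \'etale cover $\widetilde C\to C$ with group $G=\Gamma\times\{\pm1\}\cong(\bZ/2)^3$. Let $Y$ be the total space of $T_{\bP^1}$. It is a surface on which $G$ acts, with $-1$ acting by negation in the fibres. For $(b,t)\in B\times\bC^\times$ we obtain a $G$-equivariant map
\[
f_{b,t}=(\varphi_b,\,t\,s_b)\colon\widetilde C_b\to Y .
\]
Its image is an irreducible curve which dominates $\bP^1$ and is not the zero section.

\begin{lemma}\label{lem:birational}
For general $b$, the map $f_{b,t}$ is birational onto its image.
\end{lemma}

\begin{proof}
Let $Z$ be the normalisation of the image, and suppose that $\widetilde C\to Z$ has degree $e\geq2$. The fixed locus in $Y$ of a non-trivial element of $G$ lies in the zero section or in finitely many fibres. So $G$ acts faithfully on $Z$, and $C\to D:=Z/G$ has degree $e$. This degree is bounded in terms of $g$.

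If $D$ has positive genus, Riemann--Hurwitz shows that $C$ depends on at most $2g-2$ moduli.

If $D=\bP^1$, then $Z\to D$ has $\nu\geq4$ branch points, since $G$ needs three generators. Its inertia groups have order $2$. As $\widetilde C\to C$ is \'etale, all ramification indices of $C\to D$ over these $\nu$ points are even. Each such fibre contributes at least $e/2$ to the ramification divisor, which has degree $2g-2+2e$. So the number of branch points of $C\to D$ is at most
\[
\nu+2g-2+2e-\frac{\nu e}2=2g+2-\frac{(\nu-4)(e-2)}2\leq2g+2 ,
\]
and $C$ depends on at most $2g-1$ moduli.

Both bounds are smaller than $3g-3=\dim B$.
\end{proof}

The last step is the dimension count for curves on a surface, as used by Arbarello--Cornalba \cite{AC}.

\begin{proof}[Proof of Proposition~\ref{prop:petri}]
Shrink $B$ so that Lemma~\ref{lem:birational} holds everywhere. Let $v$ be a tangent vector to $B\times\bC^\times$. Lift it locally to the family of curves $\widetilde C$, and form $df(v)\wedge df|_{T_{\widetilde C}}$. This does not depend on the lift, and defines a $G$-invariant section of $\omega_{\widetilde C}\otimes f^*\Lambda^2T_Y$. The bundle $f^*\Lambda^2T_Y$ descends to $N^{\otimes2}\otimes\eta$. We obtain linear maps
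\[
T_{(b,t)}(B\times\bC^\times)\to\HH^0(C,\omega_C\otimes N^{\otimes2}\otimes\eta).
\]
By Lemma~\ref{lem:untwisted} the line bundle on the right has degree $4g-4$. So these maps form a morphism of vector bundles on $B\times\bC^\times$, of ranks $3g-2$ and $3g-3$.

On some analytic open set the kernel thus contains a nowhere vanishing vector field. Let $\Delta$ be a small integral disc of it. Over $\Delta$, the map from the family of curves to $Y$ has rank at most one everywhere. Hence all $f_{b,t}$ with $(b,t)\in\Delta$ have the same image.

By Lemma~\ref{lem:birational}, each $\widetilde C_b$ is the normalisation of this image, compatibly with $G$. So the curves $C_b$ are all isomorphic, and $b$ is constant on $\Delta$. Then $t$ is not constant, and the image is invariant under infinitely many scalings of the fibres of $Y$. An irreducible curve with this property is a fibre or the zero section, which is a contradiction.

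Therefore $\HH^0(C,N\otimes\eta)=0$ at the general point of $B$. As $N\otimes\eta$ has degree $g-1$, also $\HH^1$ vanishes. There are only finitely many $\eta$, and the trivial one is covered by Lemma~\ref{lem:untwisted}.
\end{proof}

\end{document}
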